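# Shelah's conjecture on $\aleph_\omega$-free Borel groups is independent of ZFC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah conjectured that every $\aleph_\omega$-free Borel abelian group is free. We show that this is independent of ZFC $+\ 2^{\aleph_0}=\aleph_{\omega+1}$, without large cardinals. We define a single $\sigma$-compact subgroup of $\mathbb R$ whose smallest non-free subgroup has, in a suitable ccc extension of $L$, any prescribed successor cardinality $\kappa\ge\aleph_2$. In the other direction, the conjecture holds after adding any number of Cohen reals to $L$, even for projective groups.

## 1. Introduction

Groups are abelian except in Section 7. A group is *$\kappa$-free* if all its subgroups of size less than $\kappa$ are free. Following [Sh2], a group is *Borel* if it is a Borel set of reals modulo a Borel equivalence relation and its addition has a Borel graph.

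### Previous results

Singular compactness [Sh1] shows that every $\aleph_\omega$-free group is $\aleph_{\omega+1}$-free. Magidor and Shelah [MS] proved in ZFC that such a group need not be free, but their construction does not give Borel groups.

For Borel groups, Shelah proved that $\aleph_2$-freeness is absolute [Sh2]. He also constructed, for each $n$, an $F_\sigma$ group that is $\aleph_n$-free and is not free if $2^{\aleph_0}>\aleph_\omega$ [Sh3, §5]. Whether these examples are free depends only on the size of the continuum.

In [Sh3, Question 5.1] he asked for which cardinals $\lambda$ the $\lambda$-freeness of a definable group implies freeness or $\lambda^+$-freeness. There he stated:

> **Conjecture (Shelah).** Every $\aleph_\omega$-free Borel group is free.

This is trivial if $2^{\aleph_0}<\aleph_\omega$. To my knowledge, neither the conjecture nor its negation was known to be consistent with a larger continuum.

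A related compactness statement for graphs is true. The dichotomy of Adams and Zapletal [AZ, Theorem 6.2] implies that an analytic graph has countable colouring number if all its subgraphs of size at most $\aleph_1$ do.

### New results

Write $\mathbb C(I)$ for the Cohen poset of finite partial functions from $I$ to $2$.

**Theorem A.** *There is an explicitly defined $\sigma$-compact subgroup $A$ of $(\mathbb R,+)$ for which the following hold if $V=L$.*

1. *$A$ is free in every extension by a poset $\mathbb C(I)$.*
2. *Let $\kappa\ge\aleph_2$ be a successor cardinal and let $\lambda\ge\kappa$ be a cardinal of uncountable cofinality. In some ccc extension, $2^{\aleph_0}=\lambda$ and the least size of a non-free subgroup of $A$ is $\kappa$.*

As usual, the definition of $A$ is reinterpreted in each extension.

Call a group *definable* if it is isomorphic to $F/N$, where $F$ is the free abelian group on $2^\omega$ and $N$ is ordinal definable from a real. Borel and projective groups are definable.

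**Theorem B.** *In every extension of $L$ by a poset $\mathbb C(\lambda)$, every $\aleph_\omega$-free definable group is free.*

Taking $\kappa=\lambda=\aleph_{\omega+1}$ gives:

**Corollary.** *If ZFC is consistent, Shelah's conjecture is independent of ZFC $+\ 2^{\aleph_0}=\aleph_{\omega+1}$.*

Theorem A also shows that replacing $\aleph_\omega$ by a larger cardinal, such as $\aleph_{\omega_1}$, does not make the conjecture provable. By Shelah's examples, $\aleph_\omega$ cannot be lowered in Theorem B. Section 7 refutes the noncommutative reading of the conjecture in the same model.

### Method and credits

We use the approach of [AZ]. There, the colouring number of a definable graph is controlled by using absoluteness to count the neighbours that a new vertex has in a submodel [AZ, Claim 6.3]. Closed graphs are manipulated by forcing with finite configurations and open sets [AZ, §2].

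We apply both ideas one cardinal higher. The counting argument gives a particular closed graph colouring number at most $\aleph_1$ in Cohen extensions of $L$. We then force an obstruction of size $\kappa$ into the graph, while keeping every smaller set of reals inside a Cohen extension.

The passage from graphs to groups is modelled on Shelah's almost free groups [Sh3, EM]. The forcing is related to Baumgartner's thinning of almost disjoint families [Ba]. Section 3 is a variant of Jensen matrices and Davies trees; see [FS, SS].

We use the following consequences of $V=L$ [Je]:

- GCH holds, and $\square_\mu$ holds for every uncountable cardinal $\mu$.
- Consequently, every successor cardinal $\kappa\ge\aleph_2$ has a stationary subset $S$ consisting of ordinals of cofinality $\omega_1$ such that every limit ordinal $\gamma<\kappa$ has a club disjoint from $S$.

"Countable" includes finite, and $\theta$ is always a sufficiently large regular cardinal.

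## 2. A closed graph and its group

Let $\mathbb Z_2$ be the ring of $2$-adic integers. A *point* is a pair $(x,y)\in2\mathbb Z_2\times\mathbb Z_2$. A *curve* is a power series $f\in\mathbb Z_2[[T]]$, and the set of curves has the product topology. Let $X$ be the disjoint union of these two spaces, identified with $2^\omega$ by a recursive homeomorphism.

The graph $R$ on $X$ joins $(x,y)$ to $f$ when $f(x)=y$. Evaluation is jointly continuous, so $R$ is closed in $X^2$.

**Lemma 2.1.** *Every infinite set of vertices has only finitely many common neighbours.*

*Proof.* Strassman's theorem [St] says that a nonzero power series over $\mathbb Z_2$ whose coefficients tend to $0$ has finitely many zeros in $\mathbb Z_2$. Applied to $(f-f')(2T)$, it shows that distinct curves $f,f'$ have finitely many common neighbours. An infinite set of vertices contains two curves or infinitely many points, and the lemma follows in either case. ∎

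Take a rational vector space with basis
$$g_{a,\sigma}\quad(a\in X,\ \sigma\in2^{<\omega}),\qquad h_{r,0}\quad(r\text{ an edge of }R).$$
For an edge $r=\{a,b\}$, define $h_{r,n}$ recursively by
$$2h_{r,n+1}=h_{r,n}+g_{a,b\restriction n}+g_{b,a\restriction n}.\tag{1}$$
For $Y\subseteq X$, let $A(Y)$ be the group generated by the $g_{a,\sigma}$ with $a\in Y$ and the $h_{r,n}$ with $r\subseteq Y$. Put $A=A(X)$.

To place $A$ inside $\mathbb R$, fix a recursive injection $\nu:2^{<\omega}\to\{1,2,\dots\}$ and set
$$\varphi(a)=\sum_n2^{-\nu(a\restriction n)!}\qquad(a\in2^\omega).$$
This map is continuous, and its values at distinct arguments are linearly independent over $\mathbb Q$. Indeed, a nontrivial integer combination of them has the form $\sum_kc_k2^{-k!}$, with bounded integers $c_k$ of which infinitely many are nonzero. If $k$ is large and $c_k\ne0$, the terms before the $k$th sum to an integer multiple of $2^{-(k-1)!}$. The remaining terms sum to a nonzero number of absolute value less than $2^{-(k-1)!}$.

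View each edge as a pair (point, curve). The index set of our basis is then a closed subset of a countable disjoint union of Cantor spaces, so it has a recursive continuous injection into $2^\omega$. Composing with $\varphi$ embeds the vector space in $\mathbb R$. The generators of $A$ form countably many compact sets, so $A$ is $\sigma$-compact.

Call $Y\subseteq X$ *thin* if it has a well-ordering in which every vertex has only countably many earlier neighbours. This says that $R\restriction Y$ has colouring number at most $\aleph_1$. A thin set remains thin in any larger model.

**Lemma 2.2.** *If $Y$ is thin, then $A(Y)$ is free.*

*Proof.* Fix a witnessing well-ordering and $a\in Y$. Let $N_a$ be the set of earlier neighbours of $a$. Since $N_a$ is a countable subset of $2^\omega$, we can recursively choose numbers $n_b$ for $b\in N_a$ so that the sets $T_b=\{b\restriction n:n\ge n_b\}$ are pairwise disjoint. Put
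$$B_a=\{h_{\{a,b\},n}:b\in N_a,\ n\ge n_b\}\cup\{g_{a,\sigma}:\sigma\notin\textstyle\bigcup_bT_b\}.$$
For $b\in N_a$ and $r=\{a,b\}$, equation (1) gives
$$2h_{r,n+1}\equiv h_{r,n}+g_{a,b\restriction n}\pmod{A(Y_{<a})}.$$
The congruences with $n\ge n_b$ generate the missing $g_{a,\sigma}$ from $B_a$. Those with $n<n_b$ then generate the missing $h_{r,n}$. So $B_a$ generates $A(Y_{\le a})$ modulo $A(Y_{<a})$.

Now work modulo the rational span of $A(Y_{<a})$. The vectors $g_{a,\sigma}$, for all $\sigma$, together with the $h_{\{a,b\},n_b}$ are independent, because only $h_{\{a,b\},n_b}$ involves $h_{\{a,b\},0}$. For each $b$, the vectors $h_{\{a,b\},n}$ with $n\ge n_b$ arise from $h_{\{a,b\},n_b}$ and the $g_{a,\sigma}$ with $\sigma\in T_b$ by a triangular substitution with nonzero diagonal. These blocks are disjoint, so $B_a$ is independent.

By transfinite induction, $\bigcup_aB_a$ is a basis of $A(Y)$. ∎

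**Lemma 2.3.** *Suppose $A(Y)$ is free. Let $M\prec H(\theta)$, of any size, contain $Y$, $R$ and the indexed family of generators. Then each $b\in Y\setminus M$ has only countably many neighbours in $Y\cap M$.*

*Proof.* Choose a basis $B\in M$ of $A(Y)$. Then $A(Y)\cap M$ is generated by $B\cap M$. Choose a countable $B_0\subseteq B$ whose span contains every $g_{b,\sigma}$, and let $K$ be generated by $(B\cap M)\cup B_0$.

Let $r=\{a,b\}$ be an edge with $a\in Y\cap M$. By (1), $h_{r,0}\equiv2^nh_{r,n}\pmod K$ for every $n$. Since $A(Y)/K$ is free, $h_{r,0}\in K$.

For distinct such edges $r,r'$, we have $h_{r,0}-h_{r',0}\notin M$. Otherwise the finite support of this vector, and hence $b$, would belong to $M$. Since $K/(A(Y)\cap M)$ is countable, there are only countably many such edges. ∎

## 3. Filtrations

A *chain* will mean a $\subseteq$-nondecreasing $\omega$-sequence of sets. Call a transfinite sequence $(Z_\beta)$ of subsets of $I$ *good* if:

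- every countable subset of $I$ is contained in some $Z_\beta$;
- for each $\beta$ there are finitely many chains such that a countable $t\subseteq Z_\beta$ is contained in an earlier term if and only if it is contained in a member of one of these chains.

By intersecting, we may take the members of the chains to be subsets of $Z_\beta$. For $\beta=0$ we use no chains. A *filtration* is a good sequence of countable sets.

**Lemma 3.1** ($V=L$). *Every set has a filtration.*

*Proof.* Suppose that $(Z_\beta)$ is good and each $Z_\beta$ has a filtration. Then the concatenation of these filtrations is a filtration of $I$. Indeed, a countable set is contained in a term of a block preceding the $\beta$th exactly when it is contained in some $Z_\gamma$ with $\gamma<\beta$. So at each term we combine the chains for $Z_\beta$ with those supplied by the filtration of $Z_\beta$.

Countable sets have one-term filtrations. By induction, it now suffices to find, for each uncountable cardinal $\mu$, a good sequence of subsets of $\mu$ of size less than $\mu$.

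*Case 1: $\operatorname{cf}\mu>\omega$.* Use $Z_\beta=\beta$ for $\beta<\mu$. At $\beta=\gamma+1$, take the constant chain $\gamma$. If $\operatorname{cf}\beta=\omega$, take a cofinal sequence. If $\operatorname{cf}\beta>\omega$, take the constant chain $\beta$.

*Case 2: $\operatorname{cf}\mu=\omega$.* Let $(\mu_n)$ be infinite cardinals increasing to $\mu$. List the countable subsets of $\mu$ as $(b_\alpha)_{\alpha<\mu^+}$. Let $(C_\alpha)$ be a $\square_\mu$-sequence. Thus, for limit $\alpha<\mu^+$, the set $C_\alpha$ is club in $\alpha$, has order type less than $\mu$, and satisfies $C_\gamma=C_\alpha\cap\gamma$ at its limit points $\gamma<\alpha$.

Put $Z_{0,n}=\emptyset$ and $Z_{\alpha+1,n}=Z_{\alpha,n}\cup b_\alpha$. For limit $\alpha$, put
$$Z_{\alpha,n}=\begin{cases}\bigcup_{\beta\in C_\alpha}Z_{\beta,n}&\text{if }\operatorname{otp}C_\alpha\le\mu_n,\\ \emptyset&\text{otherwise.}\end{cases}$$
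Induction on $\alpha$ shows that $|Z_{\alpha,n}|\le\mu_n$, that $Z_{\alpha,n}\subseteq Z_{\alpha,n+1}$, and that if $\beta<\alpha$ then $Z_{\beta,n}\subseteq Z_{\alpha,n}$ for all large $n$.

Order these sets lexicographically by $(\alpha,n)$. Every countable subset of $\mu$ is contained in one of them. At $(\alpha,n)$, the earlier terms with the same $\alpha$, if any, are accounted for by the constant chain $Z_{\alpha,n-1}$. The countable sets contained in some $Z_{\beta,l}$ with $\beta<\alpha$ are accounted for by one further chain:

- If $\alpha=\beta+1$, use $(Z_{\beta,k})_k$.
- If $\operatorname{cf}\alpha=\omega$, let $(\alpha_k)$ increase to $\alpha$. Choose strictly increasing $n_k$ with $Z_{\alpha_k,l}\subseteq Z_{\alpha_{k+1},l}$ for all $l\ge n_k$, and use $(Z_{\alpha_k,n_k})_k$.
- If $\operatorname{cf}\alpha>\omega$, use $(Z_{\alpha,k})_k$. This works because each countable subset of $Z_{\alpha,k}$ is contained in $Z_{\gamma,k}$ for a sufficiently large limit point $\gamma<\alpha$ of $C_\alpha$. ∎

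## 4. The graph in Cohen extensions

**Proposition 4.1.** *Assume $V=L$, and let $G$ be $\mathbb C(I)$-generic. Then $X$ is thin in $V[G]$.*

*Proof.* Fix a filtration $(s_i)$ of $I$ in $V$, and write $W_s=V[G\restriction s]$. Let the *rank* of a vertex be the least $i$ such that it belongs to $W_{s_i}$. By CH in $V$, there are at most $\aleph_1$ vertices of each rank. Order the vertices by rank, and within each rank in type at most $\omega_1$. It suffices to show that a vertex $a$ of rank $i$ has only countably many neighbours of smaller rank.

Let $\mathcal T$ be the countable family of members of the chains at $s_i$. For $j<i$, some $t\in\mathcal T$ contains $s_i\cap s_j$, and then $W_{s_j}\subseteq W_{t\cup(I\setminus s_i)}$. So fix $t\in\mathcal T$ and put
$$W=W_t,\qquad W'=W_{t\cup(I\setminus s_i)}.$$
We show that $a$ has only countably many neighbours in $W'$. Note that $a\notin W$, since $t$ is contained in an earlier term of the filtration.

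The poset $Q=\mathbb C(s_i\setminus t)$ is countable, and $G\cap Q$ is generic over $W'$. Choose in $W$ a $Q$-name $\dot a$ for an element of $X$ that evaluates to $a$. For $q\in Q$, define $F_q$ as the set of $b\in X$ such that

> whenever $q'\le q$ forces $\sigma\subset\dot a$, some edge of $R$ joins $[\sigma]$ to $[b\restriction|\sigma|]$.

This is a closed set with a code in $W$. Since $R$ is closed, its interpretation in $W'$ is $\{b:q\Vdash\dot a\mathrel R\check b\}$. Hence the neighbours of $a$ in $W'$ are exactly the elements of the sets $F_q\cap W'$ for $q\in G\cap Q$.

Recall that a closed set coded in $W$ and finite in $W$ acquires no new elements in an extension. Fix $q\in G\cap Q$, and suppose $F_q$ is infinite in $W$. Choose in $W$ a countably infinite $D\subseteq F_q$. The common neighbours of $D$ form a closed set coded in $W$. This set is finite by Lemma 2.1, and in $V[G]$ it contains $a$. So $a\in W$, a contradiction.

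Thus each of these countably many sets $F_q$ is finite in $W$, and hence in $W'$. ∎

Together with Lemma 2.2, this proves Theorem A(1).

## 5. Proof of Theorem A(2)

Assume $V=L$ and fix $\kappa,\lambda$ as in the theorem. Take a stationary $S\subseteq\kappa$ as in Section 1. For $\alpha\in S$, choose a cofinal set $D_\alpha\subseteq\alpha$ of order type $\omega_1$. Any two of these sets have countable intersection.

Let $I$ consist of *point indices* $d_\xi=(\xi,0)$ for $\xi<\lambda$ and *curve indices* $c_\alpha=(\alpha,1)$ for $\alpha\in S$. Let $\Gamma$ be the graph on $I$ that joins $d_\xi$ to $c_\alpha$ when $\xi\in D_\alpha$. Call $s\subseteq I$ *full* if each point index outside $s$ has at most one $\Gamma$-neighbour in $s$.

### Finite configurations

The *label* of a point is its first coordinate, and the label of a curve is the curve itself. Let $u\subseteq I$ be finite, and let $e$ be a set of $\Gamma$-edges within $u$. A *realization* of $(u,e)$ is a map $z:u\to X$ that

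- sends point indices to points and curve indices to curves;
- gives distinct indices distinct labels;
- sends the edges in $e$ to edges of $R$.

Other pairs may also be sent to edges of $R$.

**Lemma 5.1.** *Let $s$ be full, let $z$ realize $(u,e)$, and let $O$ be a neighbourhood of $z$ in $X^u$. There is a neighbourhood $O'$ of $z\restriction s$ in $X^{u\cap s}$ with the following property. For every realization $z'\in O'$ of $(u\cap s,e\restriction s)$ and every finite set $\Phi$ of labels, $z'$ extends to a realization $z''\in O$ of $(u,e)$ whose labels on $u\setminus s$ avoid $\Phi$.*

*Proof.* Shrink $O$ so that all its members satisfy the first two requirements for a realization. For a point index $d$, write $z(d)=(x_d,y_d)$ and $z''(d)=(x''_d,y''_d)$. On $u\cap s$, let $z''=z'$.

First consider a point index $d\in u\setminus s$. Choose $x''_d\notin\Phi$ close to $x_d$. If $d$ has an $e$-neighbour $c\in s$, this neighbour is unique by fullness, and we put $y''_d=z'(c)(x''_d)$. Otherwise put $y''_d=y_d$.

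Next consider a curve index $c\in u\setminus s$, and let $J$ be its set of $e$-neighbours. Let $\ell\in\mathbb Q_2[T]$ be the Lagrange polynomial of degree less than $|J|$ with
$$\ell(x''_d)=y''_d-z(c)(x''_d)\qquad(d\in J),$$
taking $\ell=0$ if $J=\emptyset$. Put
$$z''(c)=z(c)+\ell+\varepsilon_c\prod_{d\in J}(T-x''_d),$$
where $\varepsilon_c\in\mathbb Z_2$ is small and chosen so that $z''(c)\notin\Phi$. All incidences required by $e$ now hold.

Let $z'\to z\restriction s$, $x''_d\to x_d$ and $\varepsilon_c\to0$. Then $y''_d\to y_d$ by continuity of evaluation. The interpolation nodes tend to distinct limits and the interpolated values tend to $0$. Hence each $\ell$ is eventually well defined, and its coefficients tend to $0$. In particular they eventually lie in $\mathbb Z_2$, and $z''\to z$.

So there is a tolerance, independent of $\Phi$, within which all these choices give $z''\in O$. This tolerance defines $O'$. Avoiding $\Phi$ excludes only finitely many values of each $x''_d$ and each $\varepsilon_c$. ∎

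### The forcing

A condition in $P$ is a triple $p=(u,e,(U_v)_{v\in u})$. Here $(u,e)$ is as above, each $U_v$ is a basic clopen set $[\sigma]\subseteq X$, and some realization of $(u,e)$ lies in $\prod_vU_v$. Such a map is said to *realize* $p$. A stronger condition enlarges $u$ and $e$ and shrinks the sets $U_v$.

Compatible conditions $p,q$ have a greatest lower bound $p\wedge q$, obtained by taking unions of the domains and edge sets and intersecting the clopen sets. Restrictions $p\restriction s$ are again conditions. Let $P_s$ be the set of conditions whose domain is contained in $s$. It is closed under $\wedge$, so compatibility in $P_s$ agrees with compatibility in $P$.

**Lemma 5.2.** *Let $s$ be full and let $z$ realize $p$. There is $p'\le p\restriction s$ in $P_s$, realized by $z\restriction s$, such that every $q\le p'$ in $P_s$ is compatible with $p$. In particular, $P_s$ is a complete subposet of $P$.*

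*Proof.* Write $p=(u,e,(U_v))$ and apply Lemma 5.1 with $O=\prod_vU_v$. Shrink $O'$ to a product of basic clopen sets $U'_v\subseteq U_v$ around $z\restriction s$. Put $p'=(u\cap s,e\restriction s,(U'_v))$.

Suppose $w$ realizes $q\le p'$ in $P_s$. Extend $w\restriction(u\cap s)$ to a realization $z''$ of $p$ whose new labels avoid those of $w$. Then $w\cup z''$ realizes a common extension of $p$ and $q$. ∎

We call $p'$ a *reduction* of $p$.

**Lemma 5.3.** *$P$ is ccc.*

*Proof.* Let $\mathcal A$ be a maximal antichain, and take a countable $M\prec H(\theta)$ containing $\mathcal A$, $P$ and $\Gamma$. The set $s=I\cap M$ is full, since the common neighbours of two curve indices in $M$ form a countable set belonging to $M$. Also $P_s=P\cap M$. By elementarity, $\mathcal A\cap M$ is a maximal antichain in $P_s$. By Lemma 5.2 it is maximal in $P$, so $\mathcal A\subseteq M$. ∎

### Bounded parts of the forcing are Cohen

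For $\gamma<\kappa$, let
$$I_\gamma=\{d_\xi:\xi<\lambda\}\cup\{c_\alpha:\alpha\in S\cap\gamma\}.$$
This set is full because it contains every point index.

**Lemma 5.4.** *There is a well-ordering of $I_\gamma$ in which every initial segment is full and every index has only countably many earlier $\Gamma$-neighbours.*

*Proof.* We first find ordinals $\rho_\gamma(\alpha)<\alpha$, for $\alpha\in S\cap\gamma$, such that the tails $D_\alpha\setminus\rho_\gamma(\alpha)$ are pairwise disjoint. This is the usual induction on $\gamma$.

The step from $\gamma$ to $\gamma+1$ is trivial unless $\gamma\in S$. In that case keep all of $D_\gamma$, and raise each $\rho_\gamma(\alpha)$ above $D_\gamma\cap\alpha$. This is possible because $D_\gamma\cap\alpha$ is countable and $\operatorname{cf}\alpha=\omega_1$.

For limit $\gamma$, take a club in $\gamma$ that contains $0$ and misses $S$. Each $\alpha\in S\cap\gamma$ lies between consecutive members $\delta<\delta'$ of this club. Put $\rho_\gamma(\alpha)=\max(\delta,\rho_{\delta'}(\alpha))$. This completes the induction.

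Now fix $\gamma$ and write $\rho=\rho_\gamma$. By raising its values, we may assume $\rho(\alpha)\in D_\alpha$, so that $\rho$ is injective. Order the $d_\xi$ naturally, and insert $c_\alpha$ immediately before $d_{\rho(\alpha)}$.

The earlier neighbours of $c_\alpha$ correspond to the countable set $D_\alpha\cap\rho(\alpha)$. The earlier neighbours of $d_\xi$ are the $c_\alpha$ with $\xi\in D_\alpha\setminus\rho(\alpha)$, and there is at most one of these. The latter fact also shows that initial segments are full. ∎

**Lemma 5.5.** *For each $\gamma<\kappa$, the poset $P_{I_\gamma}$ is forcing equivalent to $\mathbb C(\lambda)$.*

*Proof.* Let $(s_i)_{i\le\tau}$ list the initial segments of the ordering in Lemma 5.4, so $|\tau|=\lambda$. The posets $P_{s_i}$ form an increasing sequence of complete subposets. It starts with the trivial poset and takes unions at limits.

Fix $i<\tau$, write $s=s_i$ and $s_{i+1}=s\cup\{v\}$, and let $H$ be $P_s$-generic. The quotient forcing is
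$$Q=\{p\in P_{s\cup\{v\}}:p\text{ is compatible with every member of }H\}.$$

*The separative quotient of $Q$ is countable.* Let $J$ consist of $v$ and its $\Gamma$-neighbours in $s$. Then $J$ and $P_J$ are countable. For $p\in Q$ we have $p=(p\restriction s)\wedge(p\restriction J)$, and $p\restriction s\in H$ by genericity. If $q\in Q$ extends $p\restriction J$, then $q\wedge(p\restriction s)$ belongs to $Q$ and extends $p$. So $p$ and $p\restriction J$ are equal in the separative quotient.

*$Q$ is atomless.* Suppose $r\in P_s$ forces $p\in Q$. Extend $p\wedge r$ to $\bar p\in P_{s\cup\{v\}}$ with $v$ in its domain, and let $z_0$ realize $\bar p$. Lemma 5.1 gives another realization $z_1$ of $\bar p$ with $z_1\restriction s=z_0\restriction s$ and $z_1(v)\ne z_0(v)$. Shrinking the clopen set at $v$ gives incompatible $p_0,p_1\le\bar p$, realized by $z_0,z_1$ respectively. They have reductions that are both realized by $z_0\restriction s$, and are therefore compatible. A common extension of these reductions extends $r$ and forces $p_0,p_1\in Q$.

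Thus every successive quotient is forced to be equivalent to $\mathbb C(\omega)$. We finish by the standard argument for Cohen algebras (cf. [Ko]), constructing coherent isomorphisms
$$\operatorname{RO}(P_{s_i})\cong\operatorname{RO}(\mathbb C(i\times\omega)).$$
At a successor, each side is obtained from the preceding algebra by iterating with $\mathbb C(\omega)$, so the isomorphism extends. At a limit, the union of the preceding algebras is dense on each side, so the union of the isomorphisms extends to the completions. ∎

### The extension

Let $G$ be $P$-generic. By Lemma 5.3, cardinals, cofinalities and the stationarity of $S$ are preserved.

Any index can be added to the domain of a condition, and the clopen sets can be shrunk around any realization. Hence, for each $v\in I$, the sets $U_v$ occurring in $G$ intersect in a single vertex $z_G(v)$, and $z_G:I\to X$ is injective. Since $|P|=\lambda=\lambda^{\aleph_0}$ in $V$, it follows that $2^{\aleph_0}=\lambda$ in $V[G]$. Since $R$ is closed, $z_G$ sends every edge occurring in a condition of $G$ to an edge of $R$.

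**$A$ has a non-free subgroup of size $\kappa$.** Fix $\alpha\in S$ and $\beta<\alpha$. Given a condition with $c_\alpha$ in its domain, choose $\xi\in D_\alpha\setminus\beta$ with $d_\xi$ outside that domain. We can add $d_\xi$ and the edge $\{d_\xi,c_\alpha\}$: extend a realization by choosing a point with a new label on the curve assigned to $c_\alpha$. By genericity and $\operatorname{cf}\alpha=\omega_1$, the curve $z_G(c_\alpha)$ has uncountably many neighbours among the $z_G(d_\xi)$ with $\xi<\alpha$.

Put
$$Y=\{z_G(d_\xi):\xi<\kappa\}\cup\{z_G(c_\alpha):\alpha\in S\}.$$
In $V[G]$, use stationarity to choose $M\prec H(\theta)$ that contains $z_G$ and the parameters of Lemma 2.3 and satisfies $M\cap\kappa=\alpha\in S$. Since $z_G$ is injective, $z_G(c_\alpha)\notin M$. This vertex has uncountably many neighbours in $Y\cap M$. By Lemma 2.3, the group $A(Y)$, which has size $\kappa$, is not free.

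**$A$ is $\kappa$-free.** A subgroup of size less than $\kappa$ is contained in $A(Y')$ for some $Y'\subseteq X$ with $|Y'|<\kappa$. By the ccc, each real belongs to $V[G\cap P_{I_\gamma}]$ for some $\gamma<\kappa$. Since $\kappa$ is regular, a single $\gamma$ works for all members of $Y'$.

By Lemma 5.5 and Proposition 4.1, the set $X'=X\cap V[G\cap P_{I_\gamma}]$ is thin in that model, and hence in $V[G]$. By Lemma 2.2, $A(X')$ is free, and so are all its subgroups. This proves Theorem A. ∎

The group $A$ is free in $V[G\cap P_{I_0}]$, where the continuum is already $\lambda$. So freeness of a Borel group is not absolute even under ccc forcing that preserves the size of the continuum. Taking $\kappa=\aleph_2$ gives the same conclusion for $\aleph_3$-freeness.

## 6. Proof of Theorem B

Assume $V=L$. We may assume $\lambda\ge\aleph_\omega$, since otherwise the continuum of the extension is below $\aleph_\omega$. Let $E=F/N$ be a definable group in the Cohen extension $V[G]$.

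Reindex the coordinates so that $G$ is generic for $\mathbb C(\Omega\sqcup\lambda)$, where $|\Omega|=\aleph_1$ and the real parameter defining $N$ has a $\mathbb C(\Omega_0)$-name for some countable $\Omega_0\subseteq\Omega$. Let $\dot N$ name the set given by the definition if that set is a subgroup of $F$, and $\{0\}$ otherwise. Every permutation $\pi\in V$ of the coordinates that fixes $\Omega_0$ pointwise satisfies $\Vdash\pi\dot N=\dot N$.

For $s\subseteq\lambda$ in $V$, let $E_s$ be the subgroup of $E$ generated by the images of the reals of $V[G\restriction(\Omega\cup s)]$. A finite change to $s$ does not change $E_s$. If $s$ is countable, then $|E_s|\le\aleph_1$.

**Lemma 6.1.** *For subsets $s$ and $t_j$ of $\lambda$, each belonging to $V$,*
$$E_s\cap\sum_jE_{t_j}=\sum_jE_{s\cap t_j}.$$

*Proof.* Only the inclusion from left to right needs proof. Suppose $x\in E_s$ is a finite sum of elements $x_j\in E_{t_j}$. Choose names $\dot x,\dot x_j$ for representatives in $F$, with countable supports contained in $\Omega\cup s$ and $\Omega\cup t_j$ respectively. Choose $p\in G$ forcing $\dot x-\sum_j\dot x_j\in\dot N$.

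Let $w\in V$ be a countable set containing these supports, $\Omega_0$ and $\operatorname{dom}p$. Put $w'=w\setminus(\Omega\cup s)$. In $V$, choose infinitely many disjoint copies of $w'$ in $\Omega\setminus w$, and let $\pi_l$ swap $w'$ with the $l$th copy.

By genericity, $\pi_lp\in G$ for some $l$. Since $\pi_l$ fixes $\dot x$, this condition forces $\dot x-\sum_j\pi_l\dot x_j\in\dot N$. Each $\pi_l\dot x_j$ is supported in $\Omega\cup(s\cap t_j)$, as required. ∎

**Lemma 6.2.** *Suppose $E$ is $\aleph_\omega$-free. In $V$, let $s\subseteq\lambda$ be countable and let $(t^m_k)_{k<\omega}$, for $m<n$, be finitely many chains of subsets of $s$. Then $E_s/\sum_{m,k}E_{t^m_k}$ is free.*

*Proof.* For $n=0$ this follows from $|E_s|\le\aleph_1$. Let $n>0$, and suppose that $p\in G$ forces the quotient to be non-free. We arrange copies of it in an $n$-dimensional grid and show that one copy must be free.

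*The grid.* Work in $V$. For each $\delta<\omega_{n+1}$ of cofinality $\omega$, fix an increasing cofinal map $\eta_\delta:\omega\to\delta$. Put
$$\Delta=\prod_{m<n}\{\delta<\omega_{m+2}:\operatorname{cf}\delta=\omega\}.$$
For $\xi\in s$, let $k_m(\xi)$ be the least $k$ with $\xi\in t^m_k$, or $\omega$ if there is none. For $\bar\delta\in\Delta$ and $\xi\in s$, consider the tuple
$$\big(\xi,\ \eta_{\delta_0}\restriction k_0(\xi),\ \dots,\ \eta_{\delta_{n-1}}\restriction k_{n-1}(\xi)\big).\tag{2}$$
There are at most $\aleph_{n+1}$ such tuples. Fix an injection of the set of them into $\lambda\setminus\operatorname{dom}p$.

Define an injection $\pi_{\bar\delta}:s\to\lambda$ as follows. It fixes each $\xi\in s\cap\operatorname{dom}p$, and sends every other $\xi$ to the image of (2). It extends to a permutation of all the coordinates that fixes $\Omega\cup\operatorname{dom}p$ pointwise.

In $V[G]$, put
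$$H_{\bar\delta}=E_{\pi_{\bar\delta}[s]},\qquad K_{\bar\delta}=\sum_{m,k}E_{\pi_{\bar\delta}[t^m_k]}.$$
The permutation fixes $p$, so the symmetry lemma for forcing gives
$$H_{\bar\delta}/K_{\bar\delta}\text{ is not free, for every }\bar\delta\in\Delta.\tag{3}$$

Suppose $\bar\epsilon\ne\bar\delta$. Choose $m,k$ with $\eta_{\epsilon_m}\restriction k\ne\eta_{\delta_m}\restriction k$. The tuples (2) for $\bar\delta$ and $\bar\epsilon$ can agree at $\xi$ only if $k_m(\xi)<k$. Hence
$$\pi_{\bar\delta}[s]\cap\pi_{\bar\epsilon}[s]\subseteq\pi_{\bar\delta}[t^m_k]\cup\operatorname{dom}p.$$
Since $\operatorname{dom}p$ is finite, Lemma 6.1 gives
$$H_{\bar\delta}\cap\sum_{\bar\epsilon\ne\bar\delta}H_{\bar\epsilon}\subseteq K_{\bar\delta}.\tag{4}$$

*Choosing a point of the grid.* Work in $V[G]$. The group $H=\sum_{\bar\delta\in\Delta}H_{\bar\delta}$ has size at most $\aleph_{n+1}$, so it has a basis $B$. For $m=n-1,\dots,0$ in turn, choose $M_m\prec H(\theta)$ such that:

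- $M_m$ contains $B$, $\Delta$, the sequence $(\eta_\delta)$, and the indexed families $(H_{\bar\epsilon})$ and $(E_{\pi_{\bar\epsilon}[t^l_k]})$;
- $M_m$ contains the previously chosen ordinals $\delta_l$ for $l>m$;
- $\omega_{m+1}\subseteq M_m$, and $\delta_m:=M_m\cap\omega_{m+2}$ is an ordinal of cofinality $\omega$.

This defines $\bar\delta\in\Delta$. For $l<m$ we have $\delta_l<\omega_{l+2}\le\omega_{m+1}$. So $M_m$ contains every $\delta_l$ with $l\ne m$, and it does not contain $\delta_m$.

Put $K=\sum_m(H\cap M_m)$. This group is generated by a subset of $B$, so $H/K$ is free. We claim that $H_{\bar\delta}\cap K=K_{\bar\delta}$.

By elementarity, $H\cap M_m\subseteq\sum_{\bar\epsilon\in\Delta\cap M_m}H_{\bar\epsilon}$. Since $\bar\delta\notin M_m$ for every $m$, (4) yields $H_{\bar\delta}\cap K\subseteq K_{\bar\delta}$.

Conversely, fix $m,k$. The finite sequence $\eta_{\delta_m}\restriction k$ belongs to $M_m$. By elementarity there is $\bar\epsilon\in\Delta\cap M_m$ with $\epsilon_l=\delta_l$ for $l\ne m$ and $\eta_{\epsilon_m}\restriction k=\eta_{\delta_m}\restriction k$. By (2), $\pi_{\bar\epsilon}$ and $\pi_{\bar\delta}$ agree on $t^m_k$. So $E_{\pi_{\bar\delta}[t^m_k]}$ belongs to $M_m$. It has size at most $\aleph_1$ and $\omega_1\subseteq M_m$, so it is contained in $H_{\bar\delta}\cap M_m$. This proves the claim.

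Thus $H_{\bar\delta}/K_{\bar\delta}$ embeds in the free group $H/K$, contradicting (3). ∎

*Proof of Theorem B.* Suppose $E$ is $\aleph_\omega$-free. Take a filtration $(s_i)$ of $\lambda$ in $V$, and put $E^i=\sum_{j<i}E_{s_j}$. These subgroups form a continuous increasing sequence from $0$ to $E$.

Let $(t^m_k)$ be the chains at $s_i$. By Lemma 6.1 and the definition of a filtration,
$$E_{s_i}\cap E^i=\sum_{j<i}E_{s_i\cap s_j}=\sum_{m,k}E_{t^m_k}.$$
So $E^{i+1}/E^i\cong E_{s_i}/\sum_{m,k}E_{t^m_k}$, which is free by Lemma 6.2. Lifting bases of the successive quotients gives a basis of $E$. ∎

## 7. The noncommutative case

**Proposition 7.1.** *In the model of Theorem A(2), there is a noncommutative Borel group whose subgroups of size less than $\kappa$ are free groups, but which has a non-free subgroup of size $\kappa$.*

*Proof.* For $Y\subseteq X$, let $\Pi(Y)$ be the group with generators $g_{a,\sigma}$ for $a\in Y$ and $h_{r,n}$ for edges $r\subseteq Y$, subject to
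$$h_{r,n+1}^2=h_{r,n}\,g_{a,b\restriction n}\,g_{b,a\restriction n},$$
where $a$ is the point and $b$ is the curve of $r$.

Suppose $Y$ is thin, and use the notation of Lemma 2.2. At a vertex $a$, the relations with $n\ge n_b$ eliminate the distinct generators $g_{a,b\restriction n}$ by Tietze transformations. The remaining new relations eliminate the $h_{\{a,b\},n}$ with $n<n_b$. So $\Pi(Y_{\le a})$ is the free product of $\Pi(Y_{<a})$ and the free group on $B_a$. It follows that $\Pi(Y)$ is free on $\bigcup_aB_a$, that its abelianization is $A(Y)$, and that the groups of initial segments embed in it.

Every ordering of a finite set witnesses thinness. Passing to direct limits over finite sets shows that, for arbitrary $Y$, the group $\Pi(Y)$ embeds in $\Pi(X)$ and has abelianization $A(Y)$.

In particular, a word is trivial in $\Pi(X)$ exactly when it is trivial in the countably presented group $\Pi(Y)$, where $Y$ is the finite set of vertices mentioned in the word. This is a Borel condition on words, so $\Pi(X)$ is a Borel group.

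By Section 5, every $Y$ of size less than $\kappa$ is thin. By the Nielsen–Schreier theorem, all subgroups of $\Pi(X)$ of size less than $\kappa$ are therefore free. For some $Y$ of size $\kappa$, the abelianization $A(Y)$ is not free abelian, so $\Pi(Y)$ is not free. ∎

Our results do not decide whether the conjecture follows from Martin's axiom together with $2^{\aleph_0}>\aleph_\omega$.
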